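\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Pn}{\mathcal P_n}
\newcommand{\Qn}{\mathcal Q_n}
\newcommand{\per}{\operatorname{per}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}
\title{Holomorphic functions and the spectra of P-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{15A16, 15A15, 15B48, 30C15}
\keywords{P-matrix, polynomial with positive coefficients, complete Bernstein function, Cauchy permanent}

\begin{document}
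\begin{abstract}
We determine the holomorphic functions on $\C\setminus(-\infty,0]$ that
carry the spectrum of every real P-matrix to the spectrum of a P-matrix.
They are the self-maps of the slit plane that are positive on the positive
axis or, equivalently, the quotients of two nonzero complete Bernstein
functions. Thus, for every such map $h$, if $\prod_j(x+\lambda_j)$ has
positive coefficients, then so does $\prod_j(x+h(\lambda_j))$. This follows
from the inequality $\per(f_i(\lambda_j))>0$, which we prove for arbitrary
nonzero complete Bernstein functions $f_1,\ldots,f_n$.
For a nonzero complete Bernstein function $f$ and a P-matrix $A$ we prove more:
in each order, the principal minors of $f(A)$ that contain a prescribed index
have positive sum, and so do those that avoid it. Among holomorphic functions
vanishing at zero, this property characterizes the nonzero complete Bernstein
functions. A theorem of Xie shows that it does not extend to two prescribed
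indices. In every order $n\ge2$, the real exponents that preserve the spectra
of P-matrices form the interval $[-1,1]$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Pn$ be the set of P-matrices of order $n$, that is, of real $n\times n$
matrices whose principal minors are all positive. We call a list
$\lambda_1,\ldots,\lambda_n$ of complex numbers a \emph{P-spectrum} if every
coefficient of
\begin{equation}\label{eq:p}
 p(x)=(x+\lambda_1)\cdots(x+\lambda_n)
\end{equation}
is positive. The P-spectra are exactly the lists of eigenvalues of
P-matrices; see Kellogg~\cite{Kellogg} and Hershkowitz~\cite{H}. Their
entries lie in the slit plane
\[
 \Omega=\C\setminus(-\infty,0],
\]
and each point of $\Omega$ occurs in one of them. Hence $h(A)$ is defined
whenever $A\in\Pn$ and $h$ is holomorphic on $\Omega$.

Mondal, Sivakumar, and Tsatsomeros~\cite[Theorem~3.14]{MST} asserted that
$f(A)$ is a P-matrix whenever $A$ is one and $f$ is a Pick function that is
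positive on $(0,\infty)$. These functions are the nonzero complete Bernstein
functions, and they include $z^t$ for $0<t\le1$. Xie~\cite{Xie} disproved the
assertion in every order $n\ge4$. He showed that the only complete Bernstein
functions preserving P-matrices of all orders are fractional linear, and that
for $n\ge4$ the only preserving exponents are $-1$, $0$, and $1$. Two positive
results remain. The real eigenvalues of $f(A)$ are positive
\cite[Theorem~3.9]{MST}; see also the survey~\cite{JMT}. The principal minors
of $f(A)$ of orders $1$, $n-1$, and $n$ are positive \cite[Theorem~2.5]{Xie}.

The counterexamples for complete Bernstein functions in \cite{Xie} have
positive eigenvalues. They therefore say nothing against the spectral content
of the assertion in \cite{MST}. We ask whether $f(A)$ must have the
eigenvalues of a P-matrix and, more generally, which holomorphic functions
$h$ satisfy
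\begin{equation}\label{eq:question}
 \lambda_1,\ldots,\lambda_n\text{ is a P-spectrum}
 \quad\Longrightarrow\quad
 h(\lambda_1),\ldots,h(\lambda_n)\text{ is a P-spectrum}.
\end{equation}
Such a function must map $\Omega$ into $\Omega$ and $(0,\infty)$ into
$(0,\infty)$. We prove that these two conditions suffice. No monotonicity or
Pick property is needed.

Statement \eqref{eq:question} concerns the zeros of polynomials with positive
coefficients. Barnard, Dayawansa, Pearce, and Weinberg~\cite{BDPW} found one
operation on these zeros that keeps the coefficients nonnegative, namely
deletion of a conjugate pair of least argument. Bergweiler and
Eremenko~\cite{BE} described the possible limiting distributions of the
zeros. The effect of fractional powers on inequalities between elementary
symmetric functions was studied by Efroymson, Swartz, and
Wendroff~\cite{ESW}; see Sra~\cite{Sra} for later developments. The special
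case $h(z)=z^t$ of \eqref{eq:question} is close to that work, and we claim no
priority for it.

A matrix has a P-spectrum when its principal minors of each order have
positive sum. Between this condition and positivity of the individual minors
lie the conditions obtained by prescribing, for $m$ indices, whether they
belong to the minors being summed. We also ask for which $m$ the assertion in
\cite{MST} is true. It holds for $m=0$ and $m=1$, whereas the examples in
\cite{Xie} violate it for $m=2$.

We do not settle the question of Hershkowitz and Johnson~\cite{HJ} of whether
a matrix whose positive integer powers are all P-matrices has positive
eigenvalues. P-spectra alone cannot give an affirmative answer, since all
powers of the list $1,1,1,e^{2\pi i/3},e^{-2\pi i/3}$ are P-spectra.

\section{Sums of minors and preserving functions}\label{sec:results}

Let $[n]=\{1,\ldots,n\}$. For $J\subseteq[n]$, let $A[J]$ be the principal
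submatrix on $J$, with $\det A[\varnothing]=1$. For an integer $m\ge0$, let
$\Qn^m$ consist of the real matrices $A$ of order $n$ such that
\begin{equation}\label{eq:Q}
 \sum_{\substack{L\subseteq[n]\setminus K\\ |L|=k}}\det A[J\cup L]>0
 \qquad\text{whenever }J\subseteq K\subseteq[n],\quad |K|\le m,\quad
 0\le k\le n-|K|.
\end{equation}
These are open sets, and
\[
 \Qn^0\supseteq\Qn^1\supseteq\cdots\supseteq\Qn^n=\Pn.
\]
Each is closed under inversion, because
$\det A^{-1}[J]=\det A[[n]\setminus J]/\det A$.

For $i\in[n]$, put
\begin{equation}\label{eq:pqr}
 p_A(x)=\det(xI+A),\qquad
 q_{A,i}(x)=\det\bigl(xI+A[[n]\setminus\{i\}]\bigr),\qquad
 r_{A,i}=p_A-xq_{A,i}.
\end{equation}
Then $r_{A,i}(x)=\sum_{J\ni i}\det A[J]\,x^{n-|J|}$. When we say that a
polynomial has positive coefficients, we mean that all coefficients up to its
degree are positive. Thus $A\in\Qn^0$ exactly when $p_A$ has positive
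coefficients, that is, when the eigenvalues of $A$ form a P-spectrum.
Likewise, $A\in\Qn^1$ exactly when every $q_{A,i}$ and $r_{A,i}$ has degree
$n-1$ and positive coefficients.

A complete Bernstein function is a function on $\Omega$ of the form
\begin{equation}\label{eq:cbf}
 f(z)=a+bz+\int_{(0,\infty)}\frac z{z+s}\,\mu(ds),
\end{equation}
where $a,b\ge0$ and $\mu$ is a nonnegative measure that integrates
$(1+s)^{-1}$. Equivalently, $f$ is holomorphic on $\Omega$, nonnegative on
$(0,\infty)$, and has nonnegative imaginary part in the upper half-plane
\cite[Theorem~6.2]{SSV}. If $f$ is not identically zero, then \eqref{eq:cbf}
shows that it has no zero in $\Omega$ and is nondecreasing on $(0,\infty)$.
By the second description, the functions
\begin{equation}\label{eq:operations}
 f^{\#}(z)=\frac1{f(1/z)},\qquad
 f^{\varepsilon}(z)=f(z+\varepsilon)-f(\varepsilon)\quad(\varepsilon>0)
\end{equation}
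are then complete Bernstein functions as well.

\begin{theorem}\label{thm:main}
For a holomorphic function $h$ on $\Omega$, the following are equivalent:
\begin{enumerate}
\item $h(A)\in\Qn^0$ for every $n$ and every $A\in\Pn$;
\item $h(\lambda_1),\ldots,h(\lambda_n)$ is a P-spectrum for every $n$ and
      every P-spectrum $\lambda_1,\ldots,\lambda_n$;
\item $h(\Omega)\subseteq\Omega$, and $h$ is positive on $(0,\infty)$;
\item $h=f/g$ for two nonzero complete Bernstein functions $f$ and $g$.
\end{enumerate}
\end{theorem}

The main implication is a consequence of an inequality for the permanent
\[
 \per(m_{ij})=\sum_{\sigma\in S_n}\prod_{i=1}^n m_{i\sigma(i)}.
\]

\begin{theorem}\label{thm:permanent}
Let $\lambda_1,\ldots,\lambda_n$ be a P-spectrum, and let $f_1,\ldots,f_n$ be
nonzero complete Bernstein functions. Then
\[
 \per\bigl(f_i(\lambda_j)\bigr)_{i,j=1}^n>0.
\]
\end{theorem}

When each $f_i$ is $1$ or $z$, these inequalities are the definition of a
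P-spectrum.

The Pick property becomes relevant once one index is prescribed. We write
$h(0+)$ for the limit at zero along the positive axis.

\begin{theorem}\label{thm:index}
If $f$ is a nonzero complete Bernstein function, then $f(A)\in\Qn^1$ for
every $n$ and every $A\in\Qn^1$.

If $h$ is holomorphic on $\Omega$ and $h(0+)=0$, the following are
equivalent:
\begin{enumerate}
\item $h(A)\in\Qn^1$ for every $n$ and every $A\in\Pn$;
\item $h(A)$ has positive diagonal entries for every $n$ and every $A\in\Pn$;
\item $h$ is a nonzero complete Bernstein function.
\end{enumerate}
\end{theorem}

The function $1/z$ shows that the hypothesis at zero cannot simply be
omitted. Combining these theorems with \cite[Theorem~2.5]{Xie} gives the
classification for every $m$.

\begin{corollary}\label{cor:three}
Let $m\ge0$, and let $h$ be holomorphic on $\Omega$ with $h(0+)=0$. Then $h$
maps $\Pn$ into $\Qn^m$ for all $n$ if and only if
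\begin{enumerate}
\item $h$ is a quotient of two nonzero complete Bernstein functions, when $m=0$;
\item $h$ is a nonzero complete Bernstein function, when $m=1$;
\item $h(z)=cz$ or $h(z)=cz/(z+s)$ with $c,s>0$, when $m\ge2$.
\end{enumerate}
\end{corollary}

The functions $z/(1+z)^2$ and $z^{1/2}$ show that the three classes are
distinct.

\begin{corollary}\label{cor:powers}
Fix $n\ge2$, $m\in\{0,1\}$, and $t\in\R$. The principal power $A^t$ belongs
to $\Qn^m$ for every $A\in\Pn$ if and only if $|t|\le1$. If $A\in\Pn$ is
nonderogatory and $|t|\le1$, then $A^t$ is similar to a P-matrix.
\end{corollary}

\section{Partial sums of divided differences}\label{sec:differences}

Let $0\le z_0<\cdots<z_N$, and let $v$ be a real polynomial of degree at most
$N$. Put
\begin{equation}\label{eq:weights}
 w_l=\frac{v(z_l)}{\prod_{k\ne l}(z_l-z_k)}\quad(0\le l\le N),\qquad
 W_m=w_0+\cdots+w_{m-1}\quad(1\le m\le N+1).
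\end{equation}
By Lagrange interpolation, $W_{N+1}$ is the coefficient of $x^N$ in $v$.

\begin{lemma}\label{lem:partial}
If $v$ has nonnegative coefficients, then
\[
 (-1)^{N+1-m}W_m\ge0\qquad(1\le m\le N+1).
\]
\end{lemma}

\begin{proof}
The case $m=N+1$ follows from the preceding remark. Let $m\le N$. By
linearity and continuity, we may assume that $v(x)=x^k$ with $0\le k\le N$,
and that $z_0>0$.

Let $u$ be the polynomial of degree at most $N$ with $u(z_l)=z_l^k$ for $l<m$
and $u(z_l)=0$ for $l\ge m$. Its coefficient of $x^N$ is $W_m$. The function
$\varphi(x)=x^{-k}u(x)$ equals $1$ at $z_0,\ldots,z_{m-1}$ and $0$ at
$z_m,\ldots,z_N$. Differentiation removes its constant term, so $\varphi'$ is
a nonzero Laurent polynomial with at most $N$ terms. By Descartes' rule of
signs, $\varphi'$ has at most $N-1$ positive zeros, counted with
multiplicity.

Rolle's theorem supplies $m-1$ zeros in $(z_0,z_{m-1})$ and $N-m$ zeros in
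$(z_m,z_N)$. These are therefore all the positive zeros, and they are simple.
Since $\varphi(z_{m-1})>\varphi(z_m)$, the derivative is negative on
$[z_{m-1},z_m]$. It then changes sign $N-m$ times, so its sign on
$[z_N,\infty)$ is $(-1)^{N+1-m}$. As $\varphi(z_N)=0$, the functions
$\varphi$ and $u$ have this sign on $(z_N,\infty)$. The assertion follows
from $W_m=\lim_{x\to\infty}x^{-N}u(x)$.
\end{proof}

The next lemma is one of the shape-preserving properties of rational B\'ezier
curves, for which see Goodman~\cite{Goodman}. We derive it from
Lemma~\ref{lem:partial}.

\begin{lemma}\label{lem:turning}
Let $p$ have degree $n\ge1$ and positive coefficients, and let $u$ be a real
polynomial of degree at most $n$. The derivative of $R=u/p$ changes sign at
most $n-1$ times on $(0,\infty)$.
\end{lemma}

\begin{proof}
Otherwise, let $z_1<\cdots<z_n$ be consecutive positive points at which $R'$
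changes sign. Choose $z_0>0$ slightly below $z_1$ and $z_{n+1}$ slightly
above $z_n$. The differences
\[
 \delta_m=R(z_{m-1})-R(z_m)\qquad(1\le m\le n+1)
\]
are nonzero and alternate in sign.

Use \eqref{eq:weights} with $N=n+1$ and $v=p$. Both $p$ and $pR=u$ have
degree less than $N$, so $\sum_lw_l=0$ and $\sum_lw_lR(z_l)=0$. Summation by
parts gives
\[
 \sum_{m=1}^{n+1}W_m\delta_m=0.
\]
By Lemma~\ref{lem:partial}, the summands are either all nonnegative or all
nonpositive. The first is nonzero because $p(z_0)\ne0$. This is a
contradiction.
\end{proof}

\section{Cauchy permanents}\label{sec:cauchy}

In this section $\lambda_1,\ldots,\lambda_n$ is a P-spectrum and $p$ is the
polynomial \eqref{eq:p}. For $y_1,\ldots,y_n>0$, define
\begin{equation}\label{eq:F}
 F(y_1,\ldots,y_n)=\per\left(\frac1{y_i+\lambda_j}\right)_{i,j=1}^n.
\end{equation}
This is a symmetric rational function, continuous on $(0,\infty)^n$. It is
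real because complex conjugation permutes the columns. On the diagonal,
\begin{equation}\label{eq:diagonal}
 F(y,\ldots,y)=\frac{n!}{p(y)}>0.
\end{equation}

We use the identities of Cauchy and Borchardt~\cite{Borchardt}, valid for
complex numbers with all $y_i+\lambda_j\ne0$:
\begin{align}
 \det\left(\frac1{y_i+\lambda_j}\right)
 &=\frac{\prod_{i<k}(y_k-y_i)(\lambda_k-\lambda_i)}
        {\prod_{i,j}(y_i+\lambda_j)},\label{eq:cauchy}\\
 \det\left(\frac1{(y_i+\lambda_j)^2}\right)
 &=\det\left(\frac1{y_i+\lambda_j}\right)
   \per\left(\frac1{y_i+\lambda_j}\right).\label{eq:borchardt}
\end{align}

Suppose that $n\ge2$ and that the $\lambda_j$ are distinct. Fix distinct
positive numbers $y_1,\ldots,y_{n-1}$, and put
\begin{equation}\label{eq:data}
 \omega(y)=\prod_{i=1}^{n-1}(y-y_i),\qquad
 P_j=\per\left(\frac1{y_i+\lambda_l}\right)_{i\le n-1,\ l\ne j},\qquad
 d_j=\frac{\omega(-\lambda_j)}{p'(-\lambda_j)}.
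\end{equation}
Expansion along the last row and partial fractions give, respectively,
\begin{equation}\label{eq:Psi}
 \Psi(y):=F(y_1,\ldots,y_{n-1},y)=\sum_{j=1}^n\frac{P_j}{y+\lambda_j},
 \qquad
 \frac{\omega(y)}{p(y)}=\sum_{j=1}^n\frac{d_j}{y+\lambda_j}.
\end{equation}
The product of these two functions has a rational primitive with denominator
$p$.

\begin{lemma}\label{lem:primitive}
The function
\begin{equation}\label{eq:R}
 R(y)=\sum_{j=1}^n\frac{P_jd_j}{y+\lambda_j}
\end{equation}
satisfies
\begin{equation}\label{eq:derivative}
 -R'(y)=\frac{\omega(y)\Psi(y)}{p(y)}.
\end{equation}
Moreover, $R=u/p$ for a real polynomial $u$ of degree less than $n$.
\end{lemma}

\begin{proof}
Put $y_n=y$ in \eqref{eq:borchardt}. By \eqref{eq:cauchy}, the right side is
$\kappa\,\omega(y)\Psi(y)/p(y)$, where $\kappa\ne0$ does not depend on $y$.
Expanding the left side along its last row, we obtain constants $c_j$ with
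\[
 \frac{\omega(y)\Psi(y)}{p(y)}=\sum_{j=1}^n\frac{c_j}{(y+\lambda_j)^2}.
\]
Comparison of the double poles with \eqref{eq:Psi} gives $c_j=P_jd_j$, which
proves \eqref{eq:derivative}. The derivative of $R$ is real on $(0,\infty)$
and $R$ vanishes at infinity. Hence $R$ is real there, and the polynomial
$u=pR$ is real.
\end{proof}

\begin{proposition}\label{prop:cauchy}
For every P-spectrum, $F\ge0$ on $(0,\infty)^n$.
\end{proposition}

\begin{proof}
For $n=1$ this is \eqref{eq:diagonal}. Let $n\ge2$. A small change in the
coefficients of $p$ keeps them positive and makes its zeros simple. By
continuity, we may therefore assume that the $\lambda_j$ are distinct.

We first show that
\begin{equation}\label{eq:line}
 F(y_1,\ldots,y_{n-1},y)\,F(y_1,\ldots,y_{n-1},y')\ge0
\end{equation}
for all positive values of the variables. For each $i\le n-1$, the rational
function $F(y_1,\ldots,y_{n-1},y_i)$ is not identically zero, by
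\eqref{eq:diagonal}. Hence it suffices to prove \eqref{eq:line} on the dense
set where $y_1,\ldots,y_{n-1}$ are distinct and $\Psi(y_i)\ne0$ for all
$i\le n-1$. There, \eqref{eq:derivative} shows that $R'$ changes sign at each
of the $n-1$ points $y_i$. A sign change of $\Psi$ on $(0,\infty)$ would
occur at a different point and would give $R'$ an $n$th sign change. This is
excluded by Lemma~\ref{lem:turning}, and \eqref{eq:line} follows. By
symmetry, the corresponding inequality holds in every variable.

Suppose that $F(a)<0$ for some $a\in(0,\infty)^n$. By \eqref{eq:diagonal},
there is a point $b$ with $F(b)>0$. After a small perturbation of $a$ and
$b$, the function $F$ is nonzero at each of the points
\[
 (b_1,\ldots,b_k,a_{k+1},\ldots,a_n),\qquad0\le k\le n.
\]
Consecutive points differ in one coordinate only, so $F$ has the same sign at
all of them. This contradicts $F(a)<0<F(b)$.
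\end{proof}

To pass to complete Bernstein functions, we use the following observation.

\begin{lemma}\label{lem:cone}
Let $\lambda_1,\ldots,\lambda_n\in\Omega$, and let $f$ be a complete
Bernstein function. The vector $(f(\lambda_j))_j$ lies in the closed convex
cone generated by the vectors
\[
 \left(\frac{\lambda_j}{\lambda_j+y}\right)_j,\qquad y>0.
\]
\end{lemma}

\begin{proof}
The integral term in \eqref{eq:cbf} is an absolutely convergent integral of
these vectors against a nonnegative measure. For the other two terms, use
$z/(z+y)\to1$ as $y\to0$ and $yz/(z+y)\to z$ as $y\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:permanent}]
Proposition~\ref{prop:cauchy} gives
\[
 \per\left(\frac{\lambda_j}{\lambda_j+y_i}\right)=p(0)F(y_1,\ldots,y_n)\ge0.
\]
The permanent is linear in each row. By Lemma~\ref{lem:cone}, it follows that
\begin{equation}\label{eq:weak}
 \per\bigl(f_i(\lambda_j)\bigr)\ge0
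\end{equation}
for every P-spectrum and all complete Bernstein functions $f_i$.

For small $\varepsilon>0$, the numbers $\lambda_j-\varepsilon$ still form a
P-spectrum. In the notation of \eqref{eq:operations},
\[
 f_i(\lambda_j)=f_i(\varepsilon)+f_i^{\varepsilon}(\lambda_j-\varepsilon).
\]
Expand the permanent according to this decomposition of each row. Positive
constants are complete Bernstein functions, so all $2^n$ terms are
nonnegative by \eqref{eq:weak}. The term with constant rows equals
$n!\prod_if_i(\varepsilon)$, which is positive.
\end{proof}

\section{Self-maps of the slit plane}\label{sec:maps}

The necessity arguments require P-matrices with prescribed polynomials
\eqref{eq:pqr}. We obtain them by bordering a companion matrix.

\begin{lemma}\label{lem:realization}
Let $n\ge2$. Let $q$ and $r$ have degree $n-1$ and positive coefficients,
with $q$ monic. There is a nonderogatory matrix $A\in\Pn$ with $q_{A,1}=q$
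and $r_{A,1}=r$. In particular, every P-spectrum is the spectrum of a
nonderogatory P-matrix.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ so small that the polynomials
\[
 q(x-\varepsilon)=\sum_{j=0}^{n-1}\alpha_jx^{n-1-j},\qquad
 r(x-\varepsilon)-\varepsilon q(x-\varepsilon)
 =\sum_{j=0}^{n-1}\beta_jx^{n-1-j}
\]
have positive coefficients. Define a matrix $M$, with rows and columns
numbered from $0$ to $n-1$, by $M_{00}=\beta_0$ and
\[
 M_{j-1,j}=1,\qquad M_{j1}=(-1)^{j-1}\alpha_j,\qquad
 M_{j0}=(-1)^j(\beta_j-\beta_0\alpha_j)\qquad(1\le j\le n-1),
\]
all other entries being zero. The only possible simple cycles in its digraph
are the loop at $0$, the cycles $(1,\ldots,j)$, and the cycles
$(0,1,\ldots,j)$. Consequently
\[
 \det M[\{1,\ldots,j\}]=\alpha_j,\qquad
 \det M[\{0,\ldots,j\}]=\beta_j\qquad(0\le j\le n-1),
\]
and all other principal minors vanish. Since these minors are nonnegative,
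$A=M+\varepsilon I$ is a P-matrix. They also show that $p_A=xq+r$, and that
deleting the first row and column of $xI+A$ leaves determinant $q(x)$.
The matrix $A$ is lower Hessenberg with nonzero superdiagonal, so it is
nonderogatory.

Given a P-spectrum of length $n\ge2$ with polynomial $p$, take $q$ monic with
sufficiently small positive lower coefficients, and put $r=p-xq$. A
P-spectrum of length one is a positive number.
\end{proof}

We also use the theorem of Poincar\'e and P\'olya: if a real polynomial $v$
is positive on $[0,\infty)$, then $(1+x)^Nv(x)$ has positive coefficients for
all sufficiently large $N$ \cite[Theorem~56]{HLP}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume the first condition. Order one shows that $h$ is positive on
$(0,\infty)$. If $\lambda$ is not real, then
$(1+x)^N(x+\lambda)(x+\overline\lambda)$ has positive coefficients for large
$N$. By Lemma~\ref{lem:realization}, $\lambda$ is an eigenvalue of a
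P-matrix. Hence $h(\lambda)$ belongs to a P-spectrum, and so to $\Omega$.
This proves the third condition.

Assume the third condition, and use principal square roots. The function
$G(\zeta)=h(\zeta^2)^{1/2}$ is holomorphic with positive real part in the
right half-plane. By the Herglotz--Nevanlinna representation, there are
$b\ge0$, $\gamma\in\R$, and a finite nonnegative measure $\sigma$ with
\[
 G(\zeta)=b\zeta+i\gamma
 +\int_\R\frac{1+i\tau\zeta}{\zeta+i\tau}\,\sigma(d\tau).
\]
For $\zeta>0$ the left side is real. Taking real parts, multiplying by
$\zeta$, and putting $z=\zeta^2$, we get
\[
 f(z):=z^{1/2}h(z)^{1/2}
 =\sigma(\{0\})+bz
  +\int_{\R\setminus\{0\}}\frac z{z+\tau^2}\,(1+\tau^2)\,\sigma(d\tau).
\]
Both sides are holomorphic on $\Omega$, so the identity holds there. The
substitution $s=\tau^2$ puts $f$ in the form \eqref{eq:cbf}. The function
$1/h$ also satisfies the third condition. Hence $g(z)=z^{1/2}h(z)^{-1/2}$ is
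a complete Bernstein function too, and $h=f/g$. This is the fourth condition.

Assume the fourth condition, and let $\lambda_1,\ldots,\lambda_n$ be a
P-spectrum. The coefficient of $x^k$ in
\begin{equation}\label{eq:pencil}
 \prod_{j=1}^n\bigl(xg(\lambda_j)+f(\lambda_j)\bigr)
\end{equation}
is $1/(k!(n-k)!)$ times the permanent with $k$ rows $(g(\lambda_j))_j$ and
$n-k$ rows $(f(\lambda_j))_j$. It is positive by
Theorem~\ref{thm:permanent}. Dividing \eqref{eq:pencil} by its leading
coefficient gives $\prod_j(x+h(\lambda_j))$, which proves the second
condition.

Finally, assume the second condition. Its case $n=1$ makes $h$ real on
$(0,\infty)$. By reflection, $h(\overline z)=\overline{h(z)}$, so $h(A)$ is
real for $A\in\Pn$. The spectral mapping theorem now gives the first
condition.
\end{proof}

\section{One prescribed index}\label{sec:index}

One row of the permanent in \eqref{eq:weak} can be replaced by the residues
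of a rational function. The proof pairs the alternating increments of $R$
with the alternating sums of Lemma~\ref{lem:partial}.

\begin{proposition}\label{prop:residues}
Let $n\ge2$, and let $\lambda_1,\ldots,\lambda_n$ be a P-spectrum with
distinct entries and polynomial $p$. Let $q$ be a polynomial of degree at
most $n-1$ with nonnegative coefficients, and write
\begin{equation}\label{eq:rho}
 \frac{q(x)}{p(x)}=\sum_{j=1}^n\frac{\rho_j}{x+\lambda_j}.
\end{equation}
For all complete Bernstein functions $f_1,\ldots,f_{n-1}$,
\begin{equation}\label{eq:marked}
 \sum_{j=1}^n\rho_j
 \per\bigl(f_i(\lambda_l)\bigr)_{i\le n-1,\ l\ne j}\ge0.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cone}, symmetry, and continuity, it suffices to take
$f_i(z)=z/(z+y_i)$ with $0<y_1<\cdots<y_{n-1}$. In the notation of
\eqref{eq:data}, the left side of \eqref{eq:marked} is then $p(0)S$, where
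\[
 S=\sum_{j=1}^n\frac{\rho_jP_j}{\lambda_j}.
\]

Put $y_0=0$. With $R$ as in \eqref{eq:R}, the rational function
\[
 \frac{q(y)R(y)}{y\,\omega(y)}
\]
is $O(y^{-2})$ at infinity, so its residues sum to zero. Since
$\rho_j=q(-\lambda_j)/p'(-\lambda_j)$, its residue at $-\lambda_j$ is
$-\rho_jP_j/\lambda_j$. Its residue at $y_l$ is $w_lR(y_l)$, where $w_l$ is
given by \eqref{eq:weights} with $N=n-1$, $v=q$, and nodes
$y_0,\ldots,y_{n-1}$. Set $y_n=\infty$, so that $R(y_n)=0$. Summation by
parts and \eqref{eq:derivative} give
\[
 S=\sum_{l=0}^{n-1}w_lR(y_l)
  =\sum_{m=1}^nW_m\bigl(R(y_{m-1})-R(y_m)\bigr)
  =\sum_{m=1}^n\int_{y_{m-1}}^{y_m}W_m\,\omega(y)\frac{\Psi(y)}{p(y)}\,dy.
\]
On $(y_{m-1},y_m)$, the sign of $\omega$ is $(-1)^{n-m}$.
Lemma~\ref{lem:partial} gives $(-1)^{n-m}W_m\ge0$, and
Proposition~\ref{prop:cauchy} gives $\Psi\ge0$. Every integrand is therefore
nonnegative.
\end{proof}

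\begin{proof}[Proof of Theorem~\ref{thm:index}]
The first assertion is clear for $n=1$. Let $n\ge2$, $A\in\Qn^1$, and
$i\in[n]$. We begin by showing that $q_{f(A),i}$ has nonnegative coefficients
for every complete Bernstein function $f$.

The set $\Qn^1$ is open, and $f(A)$ depends continuously on $A$. We may thus
assume that $A$ has distinct eigenvalues $\lambda_j$. Let $\rho_j$ be the
$(i,i)$ entry of the spectral projector for $\lambda_j$. Cramer's rule gives
\[
 \frac{q_{A,i}(x)}{p_A(x)}=\bigl((xI+A)^{-1}\bigr)_{ii}
 =\sum_{j=1}^n\frac{\rho_j}{x+\lambda_j}.
\]
The same projectors diagonalize $f(A)$, so
\[
 q_{f(A),i}(x)=\sum_{j=1}^n\rho_j\prod_{l\ne j}\bigl(x+f(\lambda_l)\bigr).
\]
The coefficient of $x^k$ is $1/(k!(n-1-k)!)$ times the left side of
\eqref{eq:marked}, with $k$ of the functions equal to $1$ and the others
equal to $f$. It is nonnegative by Proposition~\ref{prop:residues}.

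Now let $f$ be nonzero and let $A\in\Qn^1$ be arbitrary. Choose
$\varepsilon>0$ with $A-\varepsilon I\in\Qn^1$, and put
$B=f^{\varepsilon}(A-\varepsilon I)$. Then $f(A)=f(\varepsilon)I+B$, and
\[
 q_{f(A),i}(x)=q_{B,i}\bigl(x+f(\varepsilon)\bigr).
\]
The polynomial $q_{B,i}$ is monic with nonnegative coefficients, and
$f(\varepsilon)>0$. Hence $q_{f(A),i}$ has positive coefficients.

For the minors containing $i$ we use the dual function $f^{\#}$, as in
\cite{Xie}. We have $A^{-1}\in\Qn^1$ and $f^{\#}(A^{-1})=f(A)^{-1}$. The
preceding paragraph therefore shows that $q_{f(A)^{-1},i}$ has positive
coefficients. Theorem~\ref{thm:main} gives $\det f(A)>0$, and the formula for
the principal minors of an inverse gives
\[
 r_{f(A),i}(x)=\det f(A)\;x^{n-1}q_{f(A)^{-1},i}(1/x).
\]
Thus $r_{f(A),i}$ has degree $n-1$ and positive coefficients, and
$f(A)\in\Qn^1$.

In the second assertion, we have just shown that the third condition implies
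the first. The first implies the second, by \eqref{eq:Q} with $J=K=\{i\}$ and
$k=0$. Assume the second condition. Order one shows that $h$ is positive on
$(0,\infty)$, so $h(\overline z)=\overline{h(z)}$. Fix $\lambda$ in the upper
half-plane, and put $s(x)=(x+\lambda)(x+\overline\lambda)$. Choose $c>0$ with
$s(x)>c(x+1)$ for all $x\ge0$. For $0<\varepsilon\le1$, the quadratics
\[
 q_0(x)=s(x)-c(x+\varepsilon),\qquad
 r_0(x)=\varepsilon s(x)+cx(x+\varepsilon)
\]
are positive on $[0,\infty)$, and $xq_0+r_0=(x+\varepsilon)s$. For large $N$,
Lemma~\ref{lem:realization} applies to $(1+x)^Nq_0$ and $(1+x)^Nr_0$. It
gives a P-matrix $A$ with
\[
 \bigl((xI+A)^{-1}\bigr)_{11}
 =\frac{q_0(x)}{(x+\varepsilon)s(x)}
 =\frac1{x+\varepsilon}+\frac c{\lambda-\overline\lambda}
  \left(\frac1{x+\lambda}-\frac1{x+\overline\lambda}\right).
\]
Cauchy's integral formula for $h(A)$ now yields
\[
 0<h(A)_{11}=h(\varepsilon)+c\,\frac{\im h(\lambda)}{\im\lambda}.
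\]
The constant $c$ does not depend on $\varepsilon$. Letting
$\varepsilon\to0$ and using $h(0+)=0$, we obtain $\im h(\lambda)\ge0$. By the
characterization following \eqref{eq:cbf}, $h$ is a nonzero complete
Bernstein function.
\end{proof}

\section{Several indices and real powers}\label{sec:powers}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
The cases $m=0$ and $m=1$ are contained in Theorems~\ref{thm:main}
and~\ref{thm:index}. Let $m\ge2$, and suppose that $h$ maps $\Pn$ into
$\Qn^m$ for every $n$. Since $\Qn^m\subseteq\Qn^1$, it is a nonzero complete
Bernstein function.

Xie~\cite[Theorem~2.5]{Xie} proved the following alternative for a nonzero
complete Bernstein function $h$ with $h(0+)=0$. If $h(z)=cz$ or
$h(z)=cz/(z+s)$ with $c,s>0$, then $h$ preserves $\Pn$ for every $n$.
Otherwise there is an $A\in\mathcal P_4$ with $\det h(A)[\{1,4\}]<0$. This
minor is the sum in \eqref{eq:Q} with $J=K=\{1,4\}$ and $k=0$, so the second
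possibility is excluded. The first possibility gives the converse, since
$\Pn\subseteq\Qn^m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:powers}]
For $0\le t\le1$, the function $z^t$ is a complete Bernstein function, so
Theorem~\ref{thm:index} gives $A^t\in\Qn^1\subseteq\Qn^0$. Inversion gives
the same conclusion for $-1\le t\le0$.

For $|t|>1$, we adapt the rotation example of \cite{Xie}. Choose
$0<\theta<\pi/2$ with $\cos t\theta<0$, and let $A$ be the direct sum of the
plane rotation through $\theta$ and $\delta I_{n-2}$, where $\delta>0$. Then
$A\in\Pn$, while the trace of $A^t$ is
\[
 2\cos t\theta+(n-2)\delta^t.
\]
This is negative when $\delta^t$ is sufficiently small, and then
$A^t\notin\Qn^0$.

Finally, let $A\in\Pn$ be nonderogatory. For $t=0$ the power is the identity
matrix. For $0<|t|\le1$, the function $z^t$ is injective on $\Omega$ and its
derivative has no zeros, so $A^t$ is nonderogatory. Its eigenvalues form a
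P-spectrum. Lemma~\ref{lem:realization} provides a nonderogatory P-matrix
with the same characteristic polynomial, and the two matrices are similar.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDPW}
R.~W. Barnard, W.~Dayawansa, K.~Pearce, and D.~Weinberg,
\emph{Polynomials with nonnegative coefficients},
Proc. Amer. Math. Soc. \textbf{113} (1991), 77--85.

\bibitem{BE}
W.~Bergweiler and A.~Eremenko,
\emph{Distribution of zeros of polynomials with positive coefficients},
Ann. Acad. Sci. Fenn. Math. \textbf{40} (2015), 375--383; arXiv:1409.4640.

\bibitem{Borchardt}
C.~W. Borchardt,
\emph{Bestimmung der symmetrischen Verbindungen vermittelst ihrer erzeugenden
Function}, J. Reine Angew. Math. \textbf{53} (1857), 193--198.

\bibitem{ESW}
G.~A. Efroymson, B.~Swartz, and B.~Wendroff,
\emph{A new inequality for symmetric functions},
Adv. Math. \textbf{38} (1980), 109--127.

\bibitem{Goodman}
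T.~N.~T. Goodman,
\emph{Total positivity and the shape of curves}, in Total Positivity and Its
Applications, Kluwer, Dordrecht, 1996, 157--186.

\bibitem{HLP}
G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya,
\emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{H}
D.~Hershkowitz,
\emph{On the spectra of matrices having nonnegative sums of principal minors},
Linear Algebra Appl. \textbf{55} (1983), 81--86.

\bibitem{HJ}
D.~Hershkowitz and C.~R. Johnson,
\emph{Spectra of matrices with P-matrix powers},
Linear Algebra Appl. \textbf{80} (1986), 159--171.

\bibitem{JMT}
C.~R. Johnson, S.~Mondal, and M.~J. Tsatsomeros,
\emph{Powers, roots, and positivity}, arXiv:2609.06298 (2026).

\bibitem{Kellogg}
R.~B. Kellogg,
\emph{On complex eigenvalues of M and P matrices},
Numer. Math. \textbf{19} (1972), 170--175.

\bibitem{MST}
S.~Mondal, K.~C. Sivakumar, and M.~J. Tsatsomeros,
\emph{P-matrix powers}, Linear Algebra Appl. \textbf{699} (2024), 355--366.

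\bibitem{SSV}
R.~L. Schilling, R.~Song, and Z.~Vondra\v{c}ek,
\emph{Bernstein Functions: Theory and Applications}, 2nd ed., de Gruyter,
Berlin, 2012.

\bibitem{Sra}
S.~Sra,
\emph{Logarithmic inequalities under an elementary symmetric polynomial
dominance order}, arXiv:1509.05902 (2015).

\bibitem{Xie}
W.~Xie,
\emph{Complete Bernstein functions and real powers of P-matrices},
arXiv:2611.00096 (2026).

\end{thebibliography}

\end{document}
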